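\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\EE{\mathbb E}
\def\R{\mathbb R}
\def\Hh{H_{\rm hom}}
\def\Fh{F_{\rm hom}}
\def\LL{\mathcal L}
\def\NN{\mathcal N}
\def\one{\mathbf 1}

\title{Quantitative $\Gamma$-convergence and optimal rates in the homogenization of some viscous Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a quantitative $\Gamma$-convergence theorem for the stochastic control energies associated with viscous Hamilton--Jacobi equations with an oscillating periodic potential. The lower and the upper bound hold at each fixed $\e$, for any prescribed filtration and Brownian motion, and they control the mean-square distance between random and homogenized trajectories. They strengthen a recent theorem of Braides, Dal Maso and Le Bris, and give the optimal error $\e^{2/3}$ for value functions with Lipschitz path-dependent costs. For the stationary equation with a source of regularity $s\in(0,2)$ we obtain the optimal rate $\e^{2s/(2+s)}$, also for general strictly convex Hamiltonians and periodic diffusions. We finally compute the $\Gamma$-limit in the presence of a localized defect of arbitrary sign, and characterize the defects that leave it unchanged.

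{\bf MSC codes:} 49J45, 35F21, 35B27, 93E20

{\bf Keywords:} Homogenization, $\Gamma$-convergence, Hamilton--Jacobi equations, rates of convergence, defects
\end{abstract}

\section{Introduction}
This paper concerns the limit as $\e\to0$ of the equation
\begin{equation}\label{HJ}
\lambda U_\e-\frac\e2\Delta U_\e+H_{\rm per}\Big(\frac x\e,\nabla U_\e\Big)=\psi(x)\quad\hbox{in }\R^d,\qquad H_{\rm per}(y,p)=\frac12|p|^2-V(y),
\end{equation}
where $\lambda>0$, $V$ is Lipschitz and $\mathbb Z^d$-periodic, and $\psi$ is bounded and uniformly continuous. By \cite{Ev}, its bounded solution converges to that of
\begin{equation}\label{HJhom}
\lambda U+\Hh(\nabla U)=\psi(x)\quad\hbox{in }\R^d,
\end{equation}
with $\Hh$ given by a cell problem. Moreover $U_\e$ is a value function \cite{FS}:
\begin{equation}\label{value}
U_\e(x)=\inf_{v(0)=x}\EE\int_0^{\infty}\Big(\frac12|\dot v|^2+V\Big(\frac X\e\Big)+\psi(X)\Big)e^{-\lambda t}dt,\qquad X=v+\sqrt\e B,
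\end{equation}
where $B$ is a Brownian motion and $v$ is adapted.

Braides, Dal Maso and Le Bris \cite{BDL} have proposed to pass to the limit directly in the energies
$$
F_\e(v)=\EE\int_0^T\Big(\frac12|\dot v|^2+V\Big(\frac X\e\Big)\Big)dt .
$$
Their main result \cite[Theorem 2.2]{BDL} is that $F_\e$ $\Gamma$-converges to $\Fh(u)=\int_0^Tf_{\rm hom}(\dot u)\,dt$, where $f_{\rm hom}$ is the Legendre transform of $\Hh$. The filtration and the Brownian motion are among the unknowns, and the topology retains only the expectation of the weak limit of the controls. The result is qualitative and, as those authors point out, it does not allow one to treat the term in $\psi$ as a continuous perturbation. They also show that a non-negative defect vanishing at infinity does not affect the limit.

\smallskip
Our main result, Theorem \ref{main}, replaces the two $\Gamma$-convergence inequalities by estimates at fixed $\e$. In its simplest form it reads as follows. Fix the Brownian motion and a time scale $h\ge\e$. To every control $v$ there corresponds a random path $u$, and to every deterministic path $u$ there corresponds a control $v$, such that, respectively,
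\begin{align*}
\EE\Fh(u)+c\,\EE\|X-u\|_h^2&\le F_\e(v)+C\e(1+T/h),\\
F_\e(v)+c\,\EE\|X-u\|_h^2&\le \Fh(u)+C\e(1+T/h).
\end{align*}
Here $\|\cdot\|_h$ is essentially $1/h$ times the $L^2$ norm. The distance appears on the left-hand side in both estimates, so it absorbs perturbations such as the term in $\psi$. For Lipschitz costs, even path-dependent ones, the value functions then converge at rate $\e^{2/3}$. This rate is optimal for every $V$.

We complement this with two further results.
\begin{itemize}
\item For a defect $V_0$ of {\em any sign} vanishing at infinity, the $\Gamma$-limit acquires the term $-\kappa\,|\{t:u(t)=0\}|$, where $\kappa\ge0$ is the binding energy of the defect. Hence stability holds if and only if $\kappa=0$ (Theorem \ref{defect}).
\item If $\psi$ has regularity $s\in(0,2)$, then $\|U_\e-U\|_\infty\le C\e^{2s/(2+s)}$, and the exponent is optimal. For semiconcave $\psi$ the optimal rate is $\e|\log\e|$. These bounds hold for general strictly convex Hamiltonians and non-constant viscosity (Theorem \ref{rate} and Proposition \ref{sharp}).
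\end{itemize}

Rates for viscous periodic homogenization have been studied by PDE methods. The order $\e^{1/3}$ is in \cite{CCM}. For the Cauchy problem with no slow variable, the order $\e^{1/2}$ was proved in \cite{QSTY}, where it is shown to be optimal in the absence of strict convexity. For the same problem with the Hamiltonian $H_{\rm per}$, Liu, Tran and Yu \cite{LTY} obtained the sharp order $\e|\log\e|$ through heat kernel estimates. An extension of their result to strictly convex Hamiltonians and periodic diffusions has been announced; we know it only through the account in \cite[Remark 1.3]{LWZ}. Without oscillations, the logarithmic rate is due to \cite{CD1,CD2,CG}. Corollary \ref{cor} recovers the order in \cite{LTY}, though not its sharp constant, and we claim no priority for the logarithmic rate in the absence of a source. To our knowledge, the two estimates above, the optimal rates with a source, and the $\Gamma$-limit for sign-changing defects are new.

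Several of the ideas we use come from elsewhere. Inserting a corrector with a variable slope is the perturbed test function method \cite{Ev}; see also \cite{KRV} for the control viewpoint. Qualitative limits of control costs in the sense of convergence in law are familiar in large deviations \cite{DS,BLT}. The remainder in Jensen's inequality for a mollified solution, used in Section \ref{rates}, was exploited in \cite{EG}. Defects have been studied in \cite{PLL}, and for first-order equations in \cite{AL,BDL1}; our additional term is a viscous counterpart of the effective Dirichlet condition of \cite{AL}, and has the same form as the rate functional of pinned random walks \cite{BFO}.

The proof of Theorem \ref{main} rests on a pair of exponential averages in time, one forward and one backward. The first is adapted, and can be used as the slope of the corrector in It\^o's formula. The second removes the delay created by the first and produces the distance term.

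\smallskip
Section 2 contains the statement of the main theorem and its first consequences. Section 3 introduces the correctors and the averages, which are used for the lower bound in Section 4 and for the upper bound in Section 5. Defects are treated in Section 6, and rates for the stationary equation in Section 7. Section 8 indicates the limits of our results. The estimates on the cell problem are proved in Section 9.

\section{Statement of the convergence theorem}
A {\em basis} is a filtered probability space satisfying the usual conditions, together with a $d$-dimensional Brownian motion $B$ relative to the filtration $\mathcal F_t$. As always in stochastic control, this includes that the increments of $B$ after time $t$ are independent of $\mathcal F_t$. A {\em control} is an adapted process $v$ with paths in $H^1=H^1((0,T);\R^d)$ and $\EE(|v(0)|^2+\int_0^T|\dot v|^2dt)<\infty$. Its {\em trajectory} is $X=v+\sqrt\e B$.

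The functionals $F_\e$ and $\Fh$ are those of the Introduction. We write $f=f_{\rm hom}$ for the Legendre transform of $\Hh$. It coincides with the Lagrangian defined in \cite{BDL} by an asymptotic formula; see Corollary 5.6 and Section 7.3 there.

A {\em gauge} is a Lipschitz function $h\colon[0,T]\to[\e,\infty)$ with $|\dot h|\le\frac12$. For a continuous path $e$ we set
$$
N_h(e)^2=\frac{|e(0)|^2}{h(0)}+\int_0^T\frac{|e|^2}{h^2}\,dt+\frac{|e(T)|^2}{h(T)},\qquad \|e\|_h=\min_{z\in\R^d}N_h(e-z),
$$
and we let $R_\e(h)=\e+\int_0^T\frac\e h\,dt$. If $e(0)=0$, the optimal $z$ satisfies $|z|\le\sqrt{h(0)}\,\|e\|_h$, so that
\begin{equation}\label{norms}
\|e\|_{L^2}\le\big(\max h+\sqrt{Th(0)}\big)\|e\|_h,\qquad |e(T)|\le\big(\sqrt{h(0)}+\sqrt{h(T)}\big)\|e\|_h .
\end{equation}

\begin{theorem}\label{main}
There exist $c,C>0$, depending only on $d$ and $\|V\|_\infty$, such that the following holds for all $\e,T>0$, every basis, and every gauge $h$.

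\smallskip
{\rm(i)} For every control $v$ there is an $H^1$-valued random variable $u$, with $u(0)=v(0)$, such that
$$
\EE\Fh(u)+c\,\EE\|X-u\|_h^2\le F_\e(v)+CR_\e(h).
$$

{\rm(ii)} For every $u\in H^1$ there is a control $v$, with $v(0)=u(0)$, such that
$$
F_\e(v)+c\,\EE\|X-u\|_h^2\le\Fh(u)+CR_\e(h).
$$
\end{theorem}

\begin{remark}[comparison with \cite{BDL}]\rm
Theorem 2.2 of \cite{BDL} follows by taking $h=\sqrt\e$. Indeed, let $v_\e$ have bounded energy, on bases that may depend on $\e$, and let $\EE v_\e$ converge weakly in $H^1$ to $\bar v$. If $u_\e$ is given by (i), then $\EE u_\e-\EE v_\e\to0$ in $L^2$ by \eqref{norms}. Lower semicontinuity and Jensen's inequality give
$$
\Fh(\bar v)\le\liminf\Fh(\EE u_\e)\le\liminf F_\e(v_\e).
$$
Claim (ii) provides a recovery sequence that converges strongly in $L^2(\Omega\times(0,T))$, has the exact initial datum, and lives on any prescribed basis. An interval $(a,b)$ is reduced to $(0,T)$ by absorbing $\sqrt\e B_a$ in the control.
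\end{remark}

Let now $\Psi\colon C([0,T];\R^d)\to\R$ satisfy
$$
|\Psi(\gamma)-\Psi(\gamma')|\le K_1\|\gamma-\gamma'\|_{L^2}+K_2|\gamma(T)-\gamma'(T)|,
$$
and define
$$
m_\e(x)=\inf_{v(0)=x}\big\{F_\e(v)+\EE\Psi(X)\big\},\qquad m(x)=\inf_{u(0)=x}\big\{\Fh(u)+\Psi(u)\big\}.
$$

\begin{corollary}[convergence of value functions]\label{cor}
For $0<\e\le T$ and all $x\in\R^d$,
$$
|m_\e(x)-m(x)|\le C\Big((K_1T\e)^{2/3}+\e\log\frac T\e+(1+K_1^2T+K_2^2)\,\e\Big).
$$
\end{corollary}

\begin{proof}
Take $h(t)=\min\{\bar h,\ \e+\frac t2,\ \e+\frac{T-t}2\}$ with $\bar h\ge\e$. Then $R_\e(h)\le\e T/\bar h+C\e(1+\log(T/\e))$. If $X(0)=u(0)$, then \eqref{norms} and Young's inequality give
$$
|\Psi(X)-\Psi(u)|\le c\|X-u\|_h^2+CK_1^2(\bar h^2+T\e)+CK_2^2\e .
$$
Claim (i) now bounds $m-m_\e$ from above, and claim (ii) bounds $m_\e-m$. We conclude by choosing $\bar h=\e+(\e T/K_1^2)^{1/3}$, or $\bar h=T$ if $K_1=0$.
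\end{proof}

\section{Correctors and averages}
In Sections 3--5 the constants depend only on $d$ and $\|V\|_\infty$. The following statement is proved in Section \ref{app}. The point is that its bounds are uniform in $p\in\R^d$.

\begin{proposition}[correctors]\label{corr}
The function $\Hh$ is smooth and even. There is $w(y,p)$, periodic in $y$, such that $p\mapsto w(\cdot,p)\in C^{2,1/2}(\mathbb T^d)$ is smooth and
\begin{equation}\label{cell}
\tfrac12\Delta_yw+\tfrac12|p+\nabla_yw|^2-V=\Hh(p).
\end{equation}
Moreover $cI\le D^2\Hh\le CI$, and
$$
|D\Hh(p)-p|+|D^3\Hh|+\sum_{j=0}^2\big(|D_p^jw|+|\nabla_yD_p^jw|\big)\le C .
$$
\end{proposition}

It follows that $cI\le D^2f\le CI$, $|Df(\xi)-\xi|+|D^3f|\le C$, $Df(0)=0$ and $f(0)=-\Hh(0)$. We set
$$
g=f-f(0),\qquad W(y,\xi)=w(y,Df(\xi)),\qquad b(y,\xi)=Df(\xi)+\nabla_yW(y,\xi).
$$
Then $g(\xi)\ge c|\xi|^2$ and $|b(y,\xi)-\xi|\le C$, and $W$ satisfies the same bounds as $w$. Completing the square in \eqref{cell}, for all $y,\alpha,p$ we have
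\begin{equation}\label{square}
\tfrac12|\alpha|^2+V=\tfrac12|\alpha-p-\nabla_yw|^2+p\cdot\alpha-\Hh(p)+\alpha\cdot\nabla_yw+\tfrac12\Delta_yw .
\end{equation}
For $p=Df(\xi)$ note that $p\cdot\alpha-\Hh(p)=f(\xi)+Df(\xi)\cdot(\alpha-\xi)$.

Given a gauge $h$ and a continuous path $x$, we define $\gamma$, $Z$, $Y$ and $\eta$ by
\begin{align*}
&Z=(x-\gamma)/h,&&\dot\gamma=(1-\dot h)Z,&&\gamma(0)=x(0),\\
&\eta=\gamma+hY,&&h\dot Y=(1-\dot h)(Y-Z),&&Y(T)=0 .
\end{align*}
These are two linear differential equations, solved forward and backward in time respectively. The value $Z(t)$ depends only on the restriction of $x$ to $[0,t]$. A direct computation gives
\begin{equation}\label{filter}
Z(0)=0,\qquad h\,dZ=dx-Z\,dt,\qquad\dot\eta=Y,\qquad x-\eta=h(Z-Y),
\end{equation}
where the second identity holds whenever $x$ is in $H^1$ or is an It\^o process. We also set
$$
J(x)=\int_0^T\big(f(0)+(1-\dot h)g(Z)\big)dt+h(T)\,g(Z(T)).
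$$

\begin{lemma}\label{avg}
There is $c_0>0$ such that $\Fh(\eta)+c_0N_h(x-\eta)^2\le J(x)$ for every continuous $x$. If $x\in H^1$, then $J(x)\le\Fh(x)$.
\end{lemma}

\begin{proof}
By uniform convexity, $g(Z)\ge g(Y)+Dg(Y)\cdot(Z-Y)+c|Z-Y|^2$. We multiply by $1-\dot h\ge\frac12$ and use the equation for $Y$. This gives
$$
(1-\dot h)g(Z)\ge g(Y)-\frac d{dt}\big(h\,g(Y)\big)+\frac c2|Z-Y|^2 .
$$
Integrating, and recalling that $Y(T)=0$, we obtain
$$
J(x)\ge\Fh(\eta)+h(0)g(Y(0))+\frac c2\int_0^T|Z-Y|^2dt+h(T)g(Z(T)).
$$
The first claim follows, since by \eqref{filter}
\begin{equation}\label{Nh}
N_h(x-\eta)^2=h(0)|Y(0)|^2+\int_0^T|Z-Y|^2dt+h(T)|Z(T)|^2 .
\end{equation}
If $x\in H^1$, then $\dot x=Z+h\dot Z$, so that
$$
g(\dot x)\ge g(Z)+h\,Dg(Z)\cdot\dot Z=(1-\dot h)g(Z)+\frac d{dt}\big(h\,g(Z)\big).
$$
An integration gives the second claim.
\end{proof}

\section{Lower bound}
\begin{proof}[Proof of Theorem {\rm\ref{main}(i)}]
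Let $\alpha=\dot v$. We apply the construction of Section 3 to each path of $X$. The process $Z$ is adapted, $\EE\sup_t|Z|^2<\infty$, and
$$
dX=\alpha\,dt+\sqrt\e\,dB,\qquad h\,dZ=(\alpha-Z)\,dt+\sqrt\e\,dB .
$$
Consider $\Theta=h\,g(Z)+\e W(X/\e,Z)$. By It\^o's formula, $d\Theta=\theta\,dt+dM$, where $M$ is a martingale and
\begin{align*}
\theta&=\dot h\,g(Z)+Df(Z)\cdot(\alpha-Z)+\alpha\cdot\nabla_yW+\tfrac12\Delta_yW+\mathcal R,\\
\mathcal R&=\frac\e h\Big(\tfrac12\Delta f(Z)+\nabla_\xi W\cdot(\alpha-Z)+{\rm tr}\,D_yD_\xi W+\frac\e{2h}\Delta_\xi W\Big).
\end{align*}
Here $W$, and $b$ below, are evaluated at $(X/\e,Z)$. Since $|b-Z|\le C$ and $\e\le h$, we have
$$
|\mathcal R|\le C\frac\e h\big(1+|\alpha-b|\big)\le\frac12|\alpha-b|^2+C\frac\e h .
$$
Hence \eqref{square}, with $p=Df(Z)$, yields
$$
\tfrac12|\alpha|^2+V(X/\e)\ge f(0)+(1-\dot h)g(Z)+\theta-C\frac\e h .
$$
Since $Z(0)=0$ and $W$ is bounded, $\EE\int_0^T\theta\,dt\ge h(T)\,\EE g(Z(T))-C\e$. Therefore
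$$
F_\e(v)\ge\EE J(X)-CR_\e(h).
$$
We take $u=\eta+X(0)-\eta(0)$. Then $\Fh(u)=\Fh(\eta)$ and $\|X-u\|_h\le N_h(X-\eta)$, so the claim follows from Lemma \ref{avg}.
\end{proof}

\section{Upper bound}
The recovery control is a feedback. It uses the corrector with a slope that is continuously adjusted so as to bring the trajectory back to the target.

\begin{proof}[Proof of Theorem {\rm\ref{main}(ii)}]
We apply the construction of Section 3 to $x=u$. By Lemma \ref{avg},
\begin{equation}\label{gap}
\Fh(\eta)+c_0N_h(u-\eta)^2\le\Fh(u).
\end{equation}
Let $\bar\eta=\eta+u(0)-\eta(0)$ and $q=Df(Y)$. Then
$$
q(T)=0,\qquad|q-Y|\le C,\qquad|\dot q|\le C|Z-Y|/h .
$$
Given $\nu\ge2$, to be chosen below, let $X$ solve $dX=\alpha\,dt+\sqrt\e\,dB$, $X(0)=u(0)$, where
$$
\alpha=p+\nabla_yw(X/\e,p),\qquad p=q-\nu e/h,\qquad e=X-\bar\eta .
$$
The drift is locally Lipschitz in $X$ with linear growth. Thus there is a strong solution with finite moments, and $v=X-\sqrt\e B$ is a control. Moreover $|\alpha-Y|\le C+\nu|e|/h$, and
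$$
dp=\Big(\dot q+\frac{\nu\dot h}{h^2}e-\frac\nu h(\alpha-Y)\Big)dt-\frac{\nu\sqrt\e}h\,dB .
$$

Consider $\Theta=q\cdot e-\frac\nu{2h}|e|^2+\e w(X/\e,p)$. By It\^o's formula and Proposition \ref{corr}, $d\Theta=\theta\,dt+dM$, where $M$ is a martingale and
\begin{gather*}
\theta=p\cdot(\alpha-Y)+\alpha\cdot\nabla_yw+\tfrac12\Delta_yw+\dot q\cdot e+\frac{\nu\dot h}{2h^2}|e|^2+\mathcal R,\\
|\mathcal R|\le C\nu^2\frac\e h\Big(1+|Z-Y|+\frac{|e|}h\Big).
\end{gather*}
The square in \eqref{square} vanishes for our choice of $\alpha$, so that
$$
\tfrac12|\alpha|^2+V(X/\e)=\theta+p\cdot Y-\Hh(p)-\dot q\cdot e-\frac{\nu\dot h}{2h^2}|e|^2-\mathcal R .
$$
Since $Y=D\Hh(q)$, uniform convexity gives $p\cdot Y-\Hh(p)\le f(Y)-c\nu^2|e|^2/h^2$. By Young's inequality and $\e\le h$,
$$
|\dot q\cdot e|\le\frac{c_0}4|Z-Y|^2+C_1\frac{|e|^2}{h^2},\qquad|\mathcal R|\le\frac{c_0}4|Z-Y|^2+\frac{|e|^2}{h^2}+C\nu^4\frac\e h,
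$$
with $C_1$ independent of $\nu$. We fix $\nu$ such that $c\nu^2-\nu/4-C_1\ge2$, and obtain
$$
\tfrac12|\alpha|^2+V(X/\e)+\frac{|e|^2}{h^2}\le\theta+f(Y)+\frac{c_0}2|Z-Y|^2+C\frac\e h .
$$
Since $e(0)=0$ and $q(T)=0$, we have $\EE\int_0^T\theta\,dt\le-\EE|e(T)|^2/h(T)+C\e$. Integrating, and using \eqref{Nh} and \eqref{gap}, we get
$$
F_\e(v)+\EE N_h(e)^2+\frac{c_0}2N_h(u-\eta)^2\le\Fh(u)+CR_\e(h).
$$
Finally, $X-u$ differs from $e+\eta-u$ by a constant. Hence $\|X-u\|_h\le N_h(e)+N_h(u-\eta)$, which concludes the proof.
\end{proof}

\section{Lagrangians with defects of arbitrary sign}
Let $V_0\colon\R^d\to\R$ be continuous and tend to $0$ at infinity. We set $\widetilde V=V+V_0$ and
$$
\Lambda=\inf\Big\{\int_{\R^d}\Big(\frac12|\nabla\zeta|^2+\widetilde V\zeta^2\Big)dy:\zeta\in C_c^\infty(\R^d),\ \|\zeta\|_{L^2}=1\Big\},\qquad\kappa=f(0)-\Lambda .
$$
The function $\phi=e^{w(\cdot,0)}$ solves $-\frac12\Delta\phi+V\phi=f(0)\phi$. The substitution $\zeta=\phi\vartheta$ therefore gives
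\begin{equation}\label{kappa}
-\kappa=\inf\Big\{\int_{\R^d}\Big(\frac12|\nabla\vartheta|^2+V_0\vartheta^2\Big)\phi^2dy:\int_{\R^d}\vartheta^2\phi^2dy=1\Big\}.
\end{equation}
Widely spread test functions show that $\kappa\ge0$. For $\lambda\ge0$ we consider
$$
\widetilde F_\e(v)=\EE\int_0^T\Big(\frac12|\dot v|^2+\widetilde V\Big(\frac X\e\Big)\Big)e^{-\lambda t}dt,\qquad
\widetilde F(u)=\int_0^T\big(f(\dot u)-\kappa\one_{\{u=0\}}\big)e^{-\lambda t}dt,
$$
with $\widetilde F=+\infty$ outside $H^1$. In the next theorem the limit paths may be random.

\begin{theorem}\label{defect}
Let $\e\to0$ along a sequence.

\smallskip
{\rm(i)} Let $v_\e$ be controls, on bases that may depend on $\e$, whose trajectories converge in law in $C([0,T];\R^d)$ to a process $u$. Then $\EE\widetilde F(u)\le\liminf\widetilde F_\e(v_\e)$.

\smallskip
{\rm(ii)} For every control $u$ there are controls $v_\e$ on the same basis, with $v_\e(0)=u(0)$, whose trajectories converge to $u$ uniformly in probability, and such that $\limsup\widetilde F_\e(v_\e)\le\EE\widetilde F(u)$.
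\end{theorem}

\begin{proof}
Changing $V_0$ by $\delta$ in the uniform norm changes both functionals by at most $\delta T$, so we may assume $V_0\in C^\infty_c(\R^d)$. Adding a constant to $V$, we may also assume $V,\widetilde V\ge0$. For $n\in\mathbb N$ we write $\tau=T/n$, $t_k=k\tau$ and $I_k=(t_k,t_{k+1})$.

\smallskip
{\em Claim} (i). We may assume that $\EE\int_0^T|\dot v_\e|^2dt$ is bounded. Since $v_\e$ also converges in law to $u$, lower semicontinuity gives $u\in H^1$ almost surely. We drop the index $\e$ from $v$ and $X$. Fix $\delta,r>0$ and $n$, and let $A_k=\{|X(t_k)|>r\}\in\mathcal F_{t_k}$.

We first estimate the energy on $A_k^c$. For a bounded potential, the exponential growth rate of the Feynman--Kac semigroup is the same in $L^\infty$ and in $L^2$ \cite{Si}; that is,
$$
\lim_{t\to\infty}\frac1t\log\sup_yE(t,y)=-\Lambda,\qquad\hbox{where }E(t,y)=\EE\exp\Big(-\int_0^t\widetilde V(y+B_s)\,ds\Big).
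$$
Hence $\Phi(y)=\int_0^\infty e^{(\Lambda-\delta)t}E(t,y)\,dt$ lies between two positive constants. It solves $-\frac12\Delta\Phi+(\widetilde V-\Lambda+\delta)\Phi=1$, so it is $C^2$ with bounded gradient. For $S=\log\Phi$ and every $\alpha$ it follows that
$$
\tfrac12|\alpha|^2+\widetilde V\ge\Lambda-\delta+\alpha\cdot\nabla S+\tfrac12\Delta S .
$$
It\^o's formula for $\e S(X/\e)$ then gives
\begin{equation}\label{near}
\EE\,\one_{A_k^c}\int_{I_k}\Big(\frac12|\dot v|^2+\widetilde V\Big(\frac X\e\Big)\Big)dt\ge(\Lambda-\delta)\,\tau P(A_k^c)-C_\delta\e .
\end{equation}

On $A_k$ we apply Theorem \ref{main}(i) on the interval $I_k$, with $h=\sqrt\e$ and with the probability conditioned on $A_k$. We obtain a path $u_k$ starting at $X(t_k)$, and by \eqref{norms} we have $\EE\one_{A_k}|u_k(t_{k+1})-X(t_{k+1})|^2\le C\sqrt\e$. Set $\xi_k(X)=(X(t_{k+1})-X(t_k))/\tau$. By Jensen's inequality and convexity,
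$$
\int_{I_k}f(\dot u_k)\,dt\ge\tau f(\xi_k(X))-C|\xi_k(X)|\,|u_k(t_{k+1})-X(t_{k+1})| .
$$
Therefore, as $\e\to0$,
\begin{equation}\label{far}
\EE\,\one_{A_k}\int_{I_k}\Big(\frac12|\dot v|^2+V\Big(\frac X\e\Big)\Big)dt\ge\tau\,\EE\big(\one_{A_k}f(\xi_k(X))\big)-o(1).
\end{equation}
For small $\e$ the function $V_0(x/\e)$ vanishes for $|x|\ge r/2$. By Chebyshev's inequality,
\begin{equation}\label{cheb}
\sum_k\EE\,\one_{A_k}\int_{I_k}\Big|V_0\Big(\frac X\e\Big)\Big|dt\le\frac C{r^2}\sum_k\int_{I_k}\EE|X(t)-X(t_k)|^2dt\le\frac{C\tau}{r^2}.
\end{equation}

Since $f\ge f(0)\ge\Lambda\ge0$, the functional
$$
G(x)=\sum_k\tau e^{-\lambda t_{k+1}}\Big(\Lambda+\one_{\{|x(t_k)|>r\}}\big(f(\xi_k(x))-\Lambda\big)\Big)
$$
is non-negative and lower semicontinuous on $C([0,T];\R^d)$. By \eqref{near}--\eqref{cheb} and the convergence in law,
$$
\liminf\widetilde F_\e(v_\e)\ge\EE G(u)-\delta T-C\tau/r^2 .
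$$
We let $n\to\infty$, using Fatou's lemma, and then $r,\delta\to0$. This gives the lower bound
$$
\EE\int_0^T\big(\Lambda+\one_{\{u\ne0\}}(f(\dot u)-\Lambda)\big)e^{-\lambda t}dt .
$$
It equals $\EE\widetilde F(u)$, because $\dot u=0$ almost everywhere on $\{u=0\}$.

\smallskip
{\em Claim} (ii). We first simplify the target. Let $u^\delta(t)=(1-\delta t/|u(t)|)^+u(t)$, with $u^\delta(t)=0$ if $u(t)=0$. Then $|\dot u^\delta|\le|\dot u|+\delta$ and $\dot u^\delta\to\dot u$ almost everywhere, so $u^\delta\to u$ in $L^2(\Omega;H^1)$. Let $u^{\delta,n}$ be affine on each $I_k$, with $u^{\delta,n}(0)=u(0)$ and $u^{\delta,n}(t_{k+1})=u^\delta(t_k)$. It converges to $u^\delta$ in $L^2(\Omega;H^1)$ as $n\to\infty$. If $t>0$ and $u(t)=0$, then $u^\delta$ vanishes near $t$, and so $u^{\delta,n}(t)=0$ for large $n$. By Fatou's lemma,
$$
\limsup_{\delta\to0}\limsup_{n\to\infty}\EE\widetilde F(u^{\delta,n})\le\EE\widetilde F(u).
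$$
By a diagonal argument we may thus assume that $u$ is affine on each $I_k$, with an $\mathcal F_{t_k}$-measurable slope $\xi_k$. For the same reason it suffices to prove the inequality up to an error $\delta T$, with $\delta>0$ arbitrary.

Write $\langle y\rangle=(1+|y|^2)^{1/2}$. Take an almost minimizer $\zeta_0$ for $\Lambda$, and let $\zeta$ be the $L^2$-normalization of $(\zeta_0^2+\delta_1^2e^{-2\langle y\rangle})^{1/2}$, with $\delta_1$ small. Then $\beta=\nabla\log\zeta$ is bounded and Lipschitz, it equals $-\nabla\langle y\rangle$ outside a ball, and we can arrange that
$$
\int_{\R^d}j\,\zeta^2dy\le\Lambda+\delta,\qquad\hbox{where }j=\tfrac12|\beta|^2+\widetilde V .
$$
The diffusion $d\mathsf Y=\beta(\mathsf Y)dt+dB$ has invariant density $\zeta^2$. Its generator $\mathcal G$ satisfies $\mathcal Ge^{\langle y\rangle}\le-\frac14e^{\langle y\rangle}+C$. This gives $\EE_ye^{\langle\mathsf Y_t\rangle}\le Ce^{\langle y\rangle}$. It also gives exponential ergodicity with weight $e^{\langle y\rangle}$, by the Lyapunov criterion \cite[Theorem 6.1]{MT}. Hence, with constants depending on $\delta$,
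\begin{equation}\label{ergo}
\EE_y|\mathsf Y_t|^2\le C(1+|y|^2),\qquad\Big|\EE_yj(\mathsf Y_t)-\int j\,\zeta^2dy\Big|\le C\min\{1,e^{\langle y\rangle-ct}\}.
\end{equation}

Let $D_k=\{u\equiv0\hbox{ on }I_k\}\in\mathcal F_{t_k}$. We define $X$, starting from $u(0)$, by using on $I_k$ the feedback
$$
\dot v=\beta(X/\e)\ \hbox{ on }D_k,\qquad\dot v=b(X/\e,\xi_k)\ \hbox{ on }D_k^c .
$$
On $D_k^c$ set $p=Df(\xi_k)$, $\chi=D_pw(\cdot,p)$, and
\begin{equation}\label{Lp}
\LL_p=\tfrac12\Delta+(p+\nabla_yw(\cdot,p))\cdot\nabla .
\end{equation}
Differentiating \eqref{cell} gives $\LL_p\chi=\xi_k-b$. So $X+\e\chi(X/\e)-t\xi_k$ is a martingale on $I_k$, with quadratic variation at most $C\e$. On $D_k$ we use instead the first estimate in \eqref{ergo}. In both cases we obtain
$$
\EE|X(t)-u(t)|^2\le C\,\EE|X(t_k)-u(t_k)|^2+C\e\qquad\hbox{for }t\in\overline I_k .
$$
By induction, $\sup_t\EE|X(t)-u(t)|^2\to0$. Since $|\dot v|\le|\dot u|+C$, the convergence is also uniform in probability.

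It remains to compute the energy. On $D_k^c$, by \eqref{square},
$$
\tfrac12|b|^2+V=f(\xi_k)+\LL_p(w-p\cdot\chi).
$$
By It\^o's formula the last term contributes at most $C\e\,\EE(1+|\xi_k|)$. Moreover $u$ vanishes at most once in $I_k$, so the contribution of $V_0(X/\e)$ tends to $0$. On $D_k$ the integrand is $j(X/\e)$, and $X(t_k)\to0$ in probability. We apply the second estimate in \eqref{ergo} with $y=X(t_k)/\e$ at time $(t-t_k)/\e$. It shows that $\limsup\EE\one_{D_k}j(X(t)/\e)\le(\Lambda+\delta)P(D_k)$ for $t\in I_k$. Since $\Lambda=f(0)-\kappa$, summing over $k$ gives $\limsup\widetilde F_\e(v_\e)\le\EE\widetilde F(u)+\delta T$.
\end{proof}

\begin{corollary}[stability criterion]
Let $\lambda>0$ and let $\psi$ be bounded and continuous. The value function \eqref{value}, with $\widetilde V$ in the place of $V$, converges pointwise to
$$
\widetilde U(x)=\inf_{u(0)=x}\int_0^\infty\big(f(\dot u)+\psi(u)-\kappa\one_{\{u=0\}}\big)e^{-\lambda t}dt .
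$$
This agrees with the unperturbed limit for every $\psi$ if and only if $\kappa=0$.
\end{corollary}

\begin{proof}
Truncating the integrals at time $T$ changes all the infima by at most $Ce^{-\lambda T}$, uniformly in $\e$. On $(0,T)$, almost minimizers have bounded energy, so the laws of their trajectories are tight. The term in $\psi$ is continuous under convergence in law, so Theorem \ref{defect} gives the convergence. For $\psi=0$ we have $\lambda\widetilde U(0)=f(0)-\kappa$, which proves the last claim.
\end{proof}

\begin{remark}\rm
By \eqref{kappa}, $\kappa=0$ if $V_0\ge0$. This is the case treated in \cite[Theorem 6.1]{BDL}; the Borel defects allowed there are covered by comparison with a continuous majorant. By the Sobolev inequality, $\kappa=0$ also if $d\ge3$ and the negative part of $V_0$ is small in $L^{d/2}$. If instead $d\le2$, there are cut-off functions equal to $1$ on a given ball with arbitrarily small Dirichlet integral. Then $\kappa>0$ for every non-zero $V_0\le0$.
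\end{remark}

\section{Rates of convergence for the stationary equation}\label{rates}
We now consider the more general equation
\begin{equation}\label{gen}
\lambda U_\e-\frac\e2{\rm tr}\Big(a\Big(\frac x\e\Big)D^2U_\e\Big)+H\Big(\frac x\e,\nabla U_\e\Big)=\psi(x)\quad\hbox{in }\R^d,
\end{equation}
with $\lambda>0$, under the following assumptions, all satisfied by \eqref{HJ}.
\begin{itemize}
\item[(A1)] The matrix $a$ is periodic, Lipschitz, symmetric and positive definite.
\item[(A2)] $H$ is periodic in $y$ and superlinear in $p$, uniformly in $y$. The function $H$ and all its $p$-derivatives are locally Lipschitz in $(y,p)$, and $D_p^2H>0$.
\item[(A3)] For each $p$ there are a constant $\overline H(p)$ and a periodic $C^2$ function $\omega(\cdot,p)$ such that $-\frac12{\rm tr}(aD_y^2\omega)+H(y,p+\nabla_y\omega)=\overline H(p)$.
\end{itemize}
We normalize $\omega$ to have zero mean. By Lemma \ref{smooth}, $\omega$ is smooth in $p$, and $\overline H$ is smooth and superlinear with $D^2\overline H>0$. The bounded viscosity solution $U$ of $\lambda U+\overline H(\nabla U)=\psi$ is then Lipschitz, with a constant controlled by $\|\psi\|_\infty$.

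We say that $\psi$ has {\em regularity} $s\in(0,2]$ if there is $K$ such that for every $x$ there is $q(x)\in\R^d$ with
\begin{equation}\label{reg}
\psi(x+z)\le\psi(x)+q(x)\cdot z+K|z|^s\qquad\hbox{for all }z\in\R^d .
\end{equation}
This covers $C^{0,s}$ for $s\le1$, $C^{1,s-1}$ for $s>1$, and semiconcave functions for $s=2$.

\begin{theorem}\label{rate}
Assume {\rm(A1)--(A3)}, and let $\psi$ be bounded, uniformly continuous, and of regularity $s\in(0,2]$. For small $\e$, every bounded continuous viscosity solution of \eqref{gen} satisfies
$$
-C\big(\e^{\frac{2s}{2+s}}+\e|\log\e|\big)\le U_\e-U\le C\e^{\frac{2s}{2+s}}\qquad\hbox{in }\R^d,
$$
where $C$ depends only on $d,a,H,\lambda,s,K$ and $\|\psi\|_\infty$.
\end{theorem}

Throughout this section we set
$$
\ell_*=\e^{2/(2+s)},\qquad\sigma=\e/\ell_*,\qquad\hbox{so that}\qquad\sigma^2=\ell_*^s=\e^{2s/(2+s)}\ge\e .
$$
Although the equation is stationary, our barriers depend on a time variable $t\ge0$. Let
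$$
\NN\Xi=-\partial_t\Xi+\lambda\Xi-\tfrac\e2{\rm tr}(a(x/\e)D^2\Xi)+H(x/\e,\nabla\Xi).
$$
We use two elementary facts.

First, let $\Xi$ be $C^1$ in $t$ and $C^2$ in $x$. At a local maximum of $e^{-\lambda t}(\Xi-U_\e)$ in $[0,\infty)\times\R^d$ we have $-\partial_t\Xi+\lambda\Xi\ge\lambda U_\e$, also if $t=0$. The viscosity inequality for $U_\e$ then gives $\NN\Xi\ge\psi$ at that point. In the same way, $\NN\Xi\le\psi$ at a local minimum.

Second, given $\Phi(t,x)$, set $P=\nabla\Phi$ and $\Phi_\e=\Phi+\e\omega(x/\e,P)$. If $|P|$ and $\e|DP|$ are bounded by a constant, the chain rule and (A3) give
\begin{equation}\label{ptf}
\big|\NN\Phi_\e-\big(-\partial_t\Phi+\lambda\Phi+\overline H(P)\big)\big|\le C\e\big(1+|\partial_tP|+|DP|+\e|D^2P|\big).
\end{equation}

\subsection{Estimate from below}
Let $\rho$ be the standard mollifier, proportional to $\exp(-1/(1-|z|^2))$ in the unit ball, and let $\rho_\ell=\ell^{-d}\rho(\cdot/\ell)$. We define $\ell=\ell(t)$ by
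$$
\frac1{\ell^2}=\frac1{\ell_*^2}+\frac1{\e(\e+t)} .
$$
Then
\begin{equation}\label{ell}
\frac\e{\sqrt2}\le\ell\le\ell_*,\qquad\ell(0)\le\e,\qquad\dot\ell^2+\frac{\e^2}{\ell^2}\le\sigma^2+\frac{2\e}{\e+t}.
\end{equation}
Set $\Phi=\rho_\ell*U$, $P=\nabla\Phi$, and
$$
\Sigma(t,x)^2=\int\rho(z)\,|\nabla U(x-\ell z)-P(t,x)|^2dz .
$$
Both $P$ and $\Sigma$ are bounded. We convolve the equation for $U$, which holds almost everywhere. By the uniform convexity of $\overline H$ on bounded sets, and by \eqref{reg} and the evenness of $\rho$,
\begin{equation}\label{jensen}
\lambda\Phi+\overline H(P)+c\Sigma^2\le\rho_\ell*\psi\le\psi+K\sigma^2 .
\end{equation}
The quantities $\partial_\ell\Phi$, $\ell\,\partial_\ell P$, $\ell DP$ and $\ell^2D^2P$ are integrals of $\nabla U(x-\ell z)$ against the kernels $-z\rho$, $-{\rm div}(z\rho)$, $\nabla\rho$ and $D^2\rho$. Each such kernel $k$ has zero mean and satisfies $\int|k|^2/\rho<\infty$. Subtracting $P$ and using the Cauchy--Schwarz inequality, we get
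$$
|\partial_\ell\Phi|+\ell|\partial_\ell P|+\ell|DP|+\ell^2|D^2P|\le C\Sigma .
$$
From \eqref{ptf}--\eqref{jensen} we deduce
$$
\NN\Phi_\e\le\psi+C\sigma^2-c\Sigma^2+C\Big(|\dot\ell|+\frac\e\ell\Big)\Sigma\le\psi+r(t),\qquad r(t)=C\Big(\sigma^2+\frac\e{\e+t}\Big).
$$
Let $\bar r(t)=\int_0^\infty e^{-\lambda t'}r(t+t')\,dt'$. Then $\Xi=\Phi_\e-\bar r$ satisfies $\NN\Xi\le\psi$, and it is bounded with bounded gradient. For small $\delta>0$ the function $\Xi_\delta=\Xi-\delta\langle x\rangle-\sqrt\delta$ satisfies
$$
\NN\Xi_\delta\le\psi+C\delta-\lambda\sqrt\delta<\psi .
$$
A positive supremum of $e^{-\lambda t}(\Xi_\delta-U_\e)$ would be attained, which the first fact above excludes. Letting $\delta\to0$ we obtain
$$
U_\e\ge\Xi(0,\cdot)\ge U-C\e-\bar r(0)\ge U-C(\sigma^2+\e|\log\e|).
$$

\subsection{Estimate from above}
Let $A=\ell_*^{(s-2)/2}\ge1$, so that $\e A=\sigma^2$. Since $|z|^s\le\sigma^2+A^2|z|^2$, the function
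$$
x\mapsto\inf_{x'}\big\{\psi(x')+q(x')\cdot(x-x')+K\sigma^2+KA^2|x-x'|^2\big\}
$$
lies between $\psi$ and $\psi+K\sigma^2$, and is semiconcave with constant $2KA^2$. Mollifying it at a very small scale and adding $\sigma^2$, we obtain a smooth $\widehat\psi$ with
$$
\psi\le\widehat\psi\le\psi+C\sigma^2,\qquad D^2\widehat\psi\le CA^2I,\qquad|\nabla\widehat\psi|\le CA .
$$
The last bound follows from the first two. Let $\widehat U$ solve the homogenized equation with source $\widehat\psi$. Then $\widehat U\le U+C\sigma^2$, so it suffices to bound $\mu=\sup(U_\e-\widehat U)$.

Fix $x_0$. With $\overline L(\xi)=\sup_p\{-p\cdot\xi-\overline H(p)\}$, the value $\widehat U(x_0)$ is the minimum of $\int_0^\infty(\overline L(\dot\gamma)+\widehat\psi(\gamma))e^{-\lambda t}dt$ over paths starting at $x_0$ (see \cite{BCD,CS}). A minimizer $\gamma$ is of class $C^2$, and $p=-D\overline L(\dot\gamma)$ satisfies the Euler--Lagrange system
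$$
\dot\gamma=-D\overline H(p),\qquad\dot p=\lambda p-\nabla\widehat\psi(\gamma).
$$
For $|z|\le1/A$ we use $t'\mapsto\gamma(t')+(1-A(t'-t))^+z$, $t'\ge t$, as a competitor for $\widehat U(\gamma(t)+z)$. A second-order expansion gives
\begin{equation}\label{semi}
\widehat U(\gamma(t)+z)\le\widehat U(\gamma(t))+p(t)\cdot z+CA|z|^2 .
\end{equation}
A priori this constant depends on the maximum of $|\dot\gamma|$ on $[t,t+1]$. But \eqref{semi} shows that $p(t)$ is a supergradient of the Lipschitz function $\widehat U$. So $|p|+|\dot\gamma|\le C$, the constant is uniform, and $|\dot p|\le CA$. It also follows that $\frac d{dt}\widehat U(\gamma)=p\cdot\dot\gamma$. Differentiating the dynamic programming identity along $\gamma$ then gives $\lambda\widehat U(\gamma)+\overline H(p)=\widehat\psi(\gamma)$.

Let $M=C_2A$ and $z=x-\gamma(t)$. In the tube $\{t\ge0,\ |z|\le1/M\}$ we define
$$
\Phi(t,x)=\widehat U(\gamma)+p\cdot z+\tfrac M2|z|^2 .
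$$
Then $P=p+Mz$ is bounded independently of $C_2$, and $\partial_t\Phi=\dot p\cdot z+Mz\cdot D\overline H(p)$. If $C_2$ is large enough, uniform convexity gives
$$
-\partial_t\Phi+\lambda\Phi+\overline H(P)\ge\widehat\psi(\gamma)+\nabla\widehat\psi(\gamma)\cdot z+cM^2|z|^2\ge\widehat\psi(x)\ge\psi(x),
$$
and \eqref{semi} gives $\Phi\ge\widehat U+\frac M4|z|^2$. Since $|\partial_tP|+|DP|\le CM$ and $\e M=C_2\sigma^2$ is small, \eqref{ptf} shows that $\Xi=\Phi_\e+C_3\e M$ satisfies $\NN\Xi>\psi$ for a suitable $C_3$.

Consequently, a positive supremum of $e^{-\lambda t}(U_\e-\Xi)$ in the tube can only be attained where $|z|=1/M$. There we have $U_\e-\Xi\le\mu-\frac1{4M}+C\e-C_3\e M$. Evaluating at $(0,x_0)$ and taking the supremum over $x_0$, we obtain
$$
\mu\le\max\Big\{C\e M,\ \mu-\frac1{4M}+C\e\Big\}.
$$
When $\e M$ is small the second term is less than $\mu$. Hence $\mu\le C\e M\le C\sigma^2$, and Theorem \ref{rate} is proved.\qed

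\subsection{Optimality}
\begin{proposition}\label{sharp}
Consider equation \eqref{HJ}, with $\e$ small.

\smallskip
{\rm(i)} Let $s\in(0,2)$ and $\psi(x)=\min\{|x|^s,1\}$, which has regularity $s$. For every $V$ we have $U_\e(0)-U(0)\ge c\,\e^{2s/(2+s)}$. If $s=1$ and $\Psi(\gamma)=\int_0^T\psi(\gamma)dt$, we also have $m_\e(0)-m(0)\ge c\,\e^{2/3}$ in Corollary {\rm\ref{cor}}.

\smallskip
{\rm(ii)} Let $d\ge2$ and $V=0$. There is a smooth $\psi$, constant outside a ball, such that $U_\e(0)-U(0)\le-\frac18\e|\log\e|+C\e$.
\end{proposition}

\begin{proof}
(i) Staying at the origin is optimal in the limit problems, so $\lambda U(0)=f(0)$ and $m(0)=Tf(0)$. Let $w_0,w_1,w_2$ be $w$ and its first two derivatives in $p_1$ at $p=0$, and let $\bar a=\partial_{11}\Hh(0)>0$. With $\LL_0$ as in \eqref{Lp}, differentiating \eqref{cell} gives
$$
\LL_0w_1=-\partial_1w_0,\qquad\LL_0w_2=\bar a-|e_1+\nabla w_1|^2 .
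$$
Hence $\LL_0(w_2+w_1^2)=\bar a-1-2\partial_1w_1-2w_1\partial_1w_0$. Take $G\in C_c^\infty(\R)$ with $G(r)=-r^2$ on $[-1,1]$, and set
$$
\varphi(y)=G(\sigma y_1)+\sigma G'(\sigma y_1)\,w_1+\tfrac12\sigma^2G''(\sigma y_1)\,(w_2+w_1^2).
$$
These identities give $\LL_0\varphi=\frac12\sigma^2\bar aG''(\sigma y_1)+O(\sigma^3)$, and clearly $|\nabla\varphi|\le C\sigma$. For $\theta>0$, the function $S(x)=-\e(w_0+\theta\varphi)(x/\e)$ satisfies $|S|\le C\e$ and
$$
-\tfrac\e2\Delta S+H_{\rm per}(x/\e,\nabla S)+f(0)=\theta\LL_0\varphi+\tfrac12\theta^2|\nabla\varphi|^2 .
$$
For $|x_1|\le\ell_*$ the right-hand side is at most $\sigma^2(-\theta\bar a+C\theta^2+C\sigma)$. For $|x_1|>\ell_*$ it is at most $C\theta\sigma^2$, while $\psi\ge\sigma^2$. Fixing $\theta$ small, for small $\e$ we obtain
$$
-\tfrac\e2\Delta S+H_{\rm per}(x/\e,\nabla S)\le\psi-f(0)-c\sigma^2\qquad\hbox{in }\R^d .
$$
By comparison, $\lambda U_\e\ge f(0)+c\sigma^2-C\e$. It\^o's formula for $S(X)$ gives likewise $m_\e\ge T(f(0)+c\sigma^2)-C\e$. Since $\e=o(\sigma^2)$, both claims follow.

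\smallskip
(ii) Let $G$ be smooth on $[0,\infty)$, equal to $r+\frac\lambda2r^2$ on $[0,1]$, and constant for large $r$. Set $U(x)=-G(|x|)$ and $\psi=\lambda U+\frac12G'(|x|)^2$. Then $\psi=\frac12$ in the unit ball, so $\psi$ is smooth. Being semiconcave, $U$ is the viscosity solution of \eqref{HJhom}.

Let $k(r)$ be the product of $\frac18\log(r+\e)$ and a fixed cut-off equal to $1$ on $[0,\frac12]$. We claim that $S=U+\e k(|x|)+C_4\e$ is a supersolution of \eqref{HJ} for large $C_4$. For $r=|x|\ge\frac12$ this is clear. For $0<r<\frac12$ we have $G'\ge1$, $G''>0>k''$, $\e k'\le\frac18$ and $k'\le\frac1{8r}$. Therefore
$$
\lambda S-\frac\e2\Delta S+\frac12|\nabla S|^2-\psi\ge\e\Big(\lambda C_4+\frac\lambda8\log r+\frac{7G'}{16r}-\frac{G'}{8r}\Big)\ge0 .
$$
At the origin $S$ has a conical peak, so no test function touches it from below. By comparison, $U_\e(0)\le S(0)=U(0)+\frac18\e\log\e+C_4\e$.
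\end{proof}

Examples with a logarithmic error, like the one in (ii), are known for the Cauchy problem \cite{QSTY,CD1}.

\section{Related settings}
Theorem \ref{rate} covers the non-constant viscosities proposed in \cite[Section 8]{BDL}, together with smooth strictly convex Hamiltonians, because its proof uses the correctors only for bounded $p$. Theorems \ref{main} and \ref{defect} involve paths of arbitrary speed and need bounds uniform in $p$, which we have proved only for $H_{\rm per}$. We do not obtain a rate in the presence of a defect. Degenerate diffusions are also outside our results, since $\overline H$ may then fail to be strictly convex.

\section{Appendix: properties of the cell problem}\label{app}
The first lemma is well known; we follow \cite[Section 2]{LTY}.

\begin{lemma}\label{smooth}
Under {\rm(A1)--(A3)}, the pair $(\omega(\cdot,p),\overline H(p))$, with $\omega$ of zero mean, is unique. It is a smooth function of $p$ with values in $C^{2,1/2}(\mathbb T^d)\times\R$. Moreover $D^2\overline H>0$ and $\overline H(p)\ge\min_yH(y,p)$.
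\end{lemma}

\begin{proof}
Uniqueness follows from the strong maximum principle, and $\omega\in C^{2,1/2}$ by Schauder theory. Let $\mathcal M=-\frac12{\rm tr}(aD^2)+D_pH(y,p+\nabla\omega)\cdot\nabla$. Consider the linearization $(z,\mu)\mapsto\mathcal Mz-\mu$, defined for $z\in C^{2,1/2}$ of zero mean and $\mu\in\R$, with values in $C^{0,1/2}$. It is Fredholm of index zero, and injective by the strong maximum principle. The implicit function theorem gives the smoothness.

Denoting by primes the derivatives in $p$ along a unit vector $e$, we have
$$
\mathcal M\omega''+Q=\overline H'',\qquad Q=D_p^2H\,(e+\nabla\omega')\cdot(e+\nabla\omega')\ge0 .
$$
Here $Q\not\equiv0$, because $e+\nabla\omega'$ has mean $e$. If $\overline H''\le0$, then $\mathcal M\omega''\le0$, so $\omega''$ is constant and $Q\equiv\overline H''\le0$, a contradiction. The last inequality of the lemma follows by evaluating the equation at a maximum point of $\omega$.
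\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{corr}}]
Let $\mathcal A_p=\frac12\Delta+p\cdot\nabla$ on $\mathbb T^d$. By the Krein--Rutman theorem there are $\phi_p>0$, with $\int\phi_p=1$, and $\mu(p)\in\R$ such that $(\mathcal A_p-V)\phi_p=\mu(p)\phi_p$. The maximum principle gives $|\mu|\le\|V\|_\infty$. Since $\mathcal A_{-p}$ is the adjoint of $\mathcal A_p$, the function $\mu$ is even.

The function $w=\log\phi_p-\int\log\phi_p$ solves \eqref{cell} with right-hand side $\frac12|p|^2+\mu(p)$. Then $\omega(y,p)=-w(y,-p)$ solves the cell problem in (A3) for $H_{\rm per}$. Thus $\Hh(p)=\frac12|p|^2+\mu(p)$, and Lemma \ref{smooth} gives the smoothness.

The semigroup $Q_t$ of $\mathcal A_p$ is the heat semigroup composed with a translation. Hence, uniformly in $p$, the kernel of $Q_1$ lies between two positive constants, and
$$
\|\nabla Q_tz\|_\infty\le Ct^{-1/2}\|z\|_\infty,\qquad\|\nabla Q_tz\|_\infty\le C_t\|z\|_{L^2}.
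$$
The identity $z=Q_tz-\int_0^tQ_r\mathcal A_pz\,dr$ then gives
\begin{equation}\label{duh}
\|\nabla z\|_\infty\le C_t\|z\|_{L^2}+C\sqrt t\,\|\mathcal A_pz\|_\infty .
\end{equation}
Since $|\mathcal A_p\phi_p|\le2\|V\|_\infty\phi_p$, Gronwall's lemma shows that $Q_1\phi_p/\phi_p$ lies between $e^{-2\|V\|_\infty}$ and $e^{2\|V\|_\infty}$. Hence $c\le\phi_p\le C$. By \eqref{duh} we conclude that $|w|+|\nabla_yw|\le C$.

The operator in \eqref{Lp} can be written as $\LL_pz=\phi_p^{-1}(\mathcal A_p-V-\mu)(\phi_pz)$. So the probability density $\pi_p$ proportional to $\phi_p\phi_{-p}$ satisfies $\int\pi_p\,\LL_pz=0$ for all $z$, and $c\le\pi_p\le C$. We apply this to $\LL_p(z^2)=2z\LL_pz+|\nabla z|^2$. If $z$ has zero mean, Poincar\'e's inequality gives $\|z\|_{L^2}\le C\|\LL_pz\|_\infty$. Moreover $|\mathcal A_pz|\le|\LL_pz|+C|\nabla z|$, so \eqref{duh} with $t$ small yields
\begin{equation}\label{lin}
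\|z\|_\infty+\|\nabla z\|_\infty\le C\|\LL_pz\|_\infty\qquad\hbox{if }\textstyle\int z=0 .
\end{equation}

Finally, we differentiate \eqref{cell} three times in $p$ along a unit vector $e$:
\begin{gather*}
\LL_pw'=\mu'-e\cdot\nabla w,\qquad\LL_pw''=\Hh''-|e+\nabla w'|^2,\\
\LL_pw'''=\Hh'''-3(e+\nabla w')\cdot\nabla w'' .
\end{gather*}
Integrating against $\pi_p$ and using \eqref{lin}, we bound in turn $\mu'$, $\|w'\|_{C^1}$, $\Hh''$, $\|w''\|_{C^1}$ and $\Hh'''$. Mixed derivatives are bounded by polarization. The second equation also gives
$$
\Hh''=\int|e+\nabla w'|^2\pi_p\ge c\int|e+\nabla w'|^2\ge c,
$$
which completes the proof.
\end{proof}

\end{document}
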